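\documentclass{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Measurable operators, heat kernels and zeta functions: a short proof by Abel means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carey and Sukochev characterised the positive operators that are measurable in the sense of Connes by the asymptotics of their singular values, heat kernels and $\zeta$-functions. We give a short, self-contained proof of their theorem, for every semifinite von Neumann algebra. It rests on the observation that the three quantities involved have asymptotically the same Abel mean. No structure theory of singular traces is used.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

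Connes \cite{C} called an operator measurable when its Dixmier trace does not depend on the limiting procedure that defines the trace. The links between this notion, $\zeta$-functions and heat kernels were developed in \cite{CPS,LSS,CRSS,SZ}, and Carey and Sukochev \cite{CS} completed the picture for positive operators. A textbook account of the subject is \cite{LSZ}. The purpose of this note is to derive the main theorem of \cite{CS} directly from the definitions.

Throughout, $\tau$ is a faithful normal semifinite trace on a von Neumann algebra $\mathcal M$. A positive $A\in\mathcal M$ with spectral measure $E_A$ has distribution function $d_A(r)=\tau(E_A(r,\infty))$ and decreasing rearrangement $\mu(t,A)=\inf\{r\geq0:\ d_A(r)\leq t\}$. The only fact about operators that our proof uses is the standard formula \cite[Corollary 2.8]{FK}
\begin{equation}\label{trace}
\tau(F(A))=\int_0^\infty F(\mu(t,A))\,dt,
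\end{equation}
valid for continuous increasing $F$ on $[0,\infty)$ with $F(0)=0$. As usual, $e^{-1/x}$ is given the value $0$ at $x=0$.

The positive cone $\mathcal M_{1,\infty}^+$ of the Dixmier ideal consists of the positive $A\in\mathcal M$ for which
$$a(t):=\frac1{\log(1+t)}\int_0^t\mu(u,A)\,du$$
is bounded on $(0,\infty)$. A generalised limit is a state $\omega$ on $L_\infty(0,\infty)$ that annihilates functions of bounded support. Such a state extends the ordinary limit at infinity. It is dilation invariant if $\omega(\sigma_cx)=\omega(x)$ for all $x$ and all $c>0$, where $(\sigma_cx)(t)=x(t/c)$. In that case $\tau_\omega(A):=\omega(a)$ is called a Dixmier trace of $A$. Finally, the multiplicative Ces\`aro mean is
$$(Mx)(\nu)=\frac1{\log\nu}\int_1^\nu x(t)\,\frac{dt}t,\qquad \nu>1.$$

\begin{dfn}
We call $A\in\mathcal M_{1,\infty}^+$ measurable with value $C$ if $\tau_\omega(A)=C$ for every dilation invariant generalised limit $\omega$.
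\end{dfn}

Here is the main theorem of \cite{CS}, with the equality of the four values built into the statement.

\begin{thm}\label{main}
For $A\in\mathcal M_{1,\infty}^+$ and $C\in\mathbb R$, each of the following statements implies the other three.
\begin{enumerate}
\item[{\rm (i)}] $A$ is measurable with value $C$.
\item[{\rm (ii)}] $\frac1{\log(1+t)}\int_0^t\mu(u,A)\,du\to C$ as $t\to\infty$.
\item[{\rm (iii)}] $M\big(\lambda\mapsto\frac1\lambda\tau(e^{-(\lambda A)^{-1}})\big)(\nu)\to C$ as $\nu\to\infty$.
\item[{\rm (iv)}] $s\tau(A^{1+s})\to C$ as $s\downarrow0$.
\end{enumerate}
\end{thm}

The proof in \cite{CS} compares whole classes of functionals on the ideal. It relies on the following results.
\begin{enumerate}
\item[(a)] Every normalised fully symmetric singular functional is a Dixmier trace \cite[Theorem 11]{KSS}.
\item[(b)] The $\zeta$-function residues and the heat kernel functionals belong to that class, and the latter exhaust it \cite[Theorems 8, 22 and 31]{SZ}.
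\item[(c)] The Ces\`aro mean in (iii) is bounded \cite{CRSS,SZ}.
\item[(d)] A Tauberian theorem for Ces\`aro means \cite[Section 6.8]{H}, used to pass from $M^2$ to $M$.
\item[(e)] The implication (iv)$\Rightarrow$(i) \cite[Theorem 3.1]{CPS}. This combines the Hardy--Littlewood Tauberian theorem with a comparison of two ways of truncating $A$ \cite[Lemma 2.3 and Proposition 2.4]{CPS}.
\end{enumerate}
Of all this we keep only the Hardy--Littlewood theorem, and we include its proof. That ingredient cannot be avoided, because Theorem \ref{main} contains it (Remark \ref{necessary}). The rest is replaced by a scalar convexity inequality, Euler's integral for the $\Gamma$-function and one explicit family of states.

Several of the ideas have earlier sources. On Hilbert space, the equivalence of (ii) and (iv), and the use of the Hardy--Littlewood theorem for it, are due to Connes \cite[Proposition 4, p.~306]{C}. (An unpublished argument of his, which we have not seen, is mentioned in \cite[Section 3]{CPS}.) The equivalence of (i) and (ii) comes from \cite{LSS}. Passing from heat kernels to $\zeta$-functions by the Mellin transform is classical. Formulae equating the three quantities under exponentiation invariant generalised limits can be found in \cite{GS}. Closest to our approach are \cite{SUZ} and its extension \cite{TU}. They describe $\zeta$-function residues by Abel-type summation, working with dyadic blocks of eigenvalues in the weak trace class and other principal ideals of compact operators. What we have not found in the literature is the direct estimate \eqref{abel f} on all of $\mathcal M_{1,\infty}^+$, and the resulting proof of the whole theorem.

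\section{Proof of the main result}

For $s>0$ and a measurable function $x$ that is bounded or nonnegative on $(1,\infty)$, put
\begin{align*}
L_s(x)&=s\int_1^\infty x(t)\,t^{-1-s}\,dt=\int_0^\infty x(e^{y/s})\,e^{-y}\,dy,\\
\omega_s(x)&=\int_0^\infty x(e^{y/s})\,ye^{-y}\,dy.
\end{align*}
Thus $L_s$ is the Abel mean in the variable $\log t$, and $\omega_s$ is a state on $L_\infty(0,\infty)$. For bounded $x$, dominated convergence gives
\begin{equation}\label{regular}
\lim_{t\to\infty}x(t)=C\ \Longrightarrow\ \lim_{s\downarrow0}\omega_s(x)=C.
\end{equation}

The first lemma is the theorem of Hardy and Littlewood \cite[Theorem 98]{H} together with its easy converse. The polynomial argument is Karamata's \cite{K}.

\begin{lem}\label{HL}
Let $z\geq0$ be measurable and locally bounded on $[1,\infty)$. Then $L_s(z)=\omega_s(Mz)$, and for $C\in\mathbb R$,
$$\lim_{\nu\to\infty}(Mz)(\nu)=C\iff\lim_{s\downarrow0}L_s(z)=C.$$
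\end{lem}
\begin{proof}
Integrating $y\,(Mz)(e^{y/s})=\int_0^yz(e^{v/s})\,dv$ against $e^{-y}dy$ gives the identity. If $Mz$ converges, it is bounded, and so $L_s(z)$ has the same limit by \eqref{regular}.

Conversely, let $L_s(z)\to C$. For $n\geq1$ we have $\int_0^1z(u^{-1/s})u^{n-1}du=\frac1nL_{ns}(z)\to\frac Cn$. Hence
$$\int_0^1z(u^{-1/s})P(u)\,du\to C\int_0^1P(u)\,du$$
for every polynomial $P$. The function $g(u)=u^{-1}\chi_{[1/e,1]}(u)$ satisfies
$$\int_0^1g(u)\,du=1,\qquad\int_0^1z(u^{-1/s})g(u)\,du=(Mz)(e^{1/s}).$$
It is continuous except for one jump. So, given $\varepsilon>0$, the Weierstrass theorem provides polynomials with $P\leq g\leq Q$ on $[0,1]$ and $\int_0^1(Q-P)\leq\varepsilon$. Since $z\geq0$, the lower and upper limits of $Mz$ lie between $C(1-\varepsilon)$ and $C(1+\varepsilon)$.
\end{proof}

The next lemma is the heart of the proof. It assumes no convergence.

\begin{lem}\label{abel}
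Let $A\in\mathcal M_{1,\infty}^+$. Then $\tau(A^{1+s})<\infty$ for $s>0$, the functions
$$f(t)=t\mu(t,A),\qquad h(\lambda)=\frac1\lambda\tau(e^{-(\lambda A)^{-1}})$$
are locally bounded, and as $s\downarrow0$,
\begin{align}
L_s(f)&=s\tau(A^{1+s})+O(\sqrt s),\label{abel f}\\
L_s(h)&=\Gamma(1+s)\,s\tau(A^{1+s})+O(s).\label{abel h}
\end{align}
\end{lem}
\begin{proof}
Let $K=\sup a$. Since $\mu(\cdot,A)$ decreases, $f(t)\leq K\log(1+t)$. By \eqref{trace}, $\tau(A^{1+s})$ is therefore finite for $s>0$. From now on let $0<s\leq\frac12$. We have
$$L_s(f^{1+s})=s\int_1^\infty\mu(t,A)^{1+s}\,dt=s\tau(A^{1+s})+O(s),$$
so we must compare $f^{1+s}$ with $f$. For $x>0$ the function $r\mapsto x^{1+r}$ is convex, so $(x^{1+r}-x)/r$ is nondecreasing in $r\neq0$. Taking $r=-1,s,\frac12$ gives
$$-s\leq x^{1+s}-x\leq2s\,x^{3/2},$$
which also holds for $x=0$. As $f(e^{y/s})\leq K(1+y/s)$, we obtain
$$-s\leq L_s(f^{1+s})-L_s(f)\leq2sK^{3/2}\int_0^\infty(1+y/s)^{3/2}e^{-y}\,dy=O(\sqrt s).$$
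This proves \eqref{abel f}.

Euler's integral gives $\int_0^\infty e^{-1/(\lambda x)}\lambda^{-2-s}d\lambda=\Gamma(1+s)x^{1+s}$ for $x\geq0$. Put $x=\mu(t,A)$ and integrate in $t$. By \eqref{trace} and Tonelli's theorem,
$$\int_0^\infty h(\lambda)\lambda^{-1-s}\,d\lambda=\Gamma(1+s)\,\tau(A^{1+s}).$$
Since $e^{-1/x}\leq x^2$, we have $h(\lambda)\leq\lambda\tau(A^2)$. Thus $h$ is locally bounded, and the interval $(0,1)$ contributes at most $2\tau(A^2)$ to the last integral. Multiplying by $s$ proves \eqref{abel h}.
\end{proof}

The last lemma supplies the Dixmier traces that we need.

\begin{lem}\label{cluster}
If $s_n\downarrow0$, then every weak$^*$ cluster point of the states $\omega_{s_n}$ is a dilation invariant generalised limit.
\end{lem}
\begin{proof}
A cluster point is a state, and it is a generalised limit by \eqref{regular}. Put $k(y)=ye^{-y}\chi_{(0,\infty)}(y)$. For $c>0$ and $x\in L_\infty(0,\infty)$,
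$$\omega_s(\sigma_cx)-\omega_s(x)=\int_{\mathbb R}x(e^{y/s})\big(k(y+s\log c)-k(y)\big)\,dy.$$
This tends to $0$ with $s$, because translation is continuous in $L_1(\mathbb R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $a$ and $\mu(\cdot,A)$ are bounded and $(Mf)(t)=\frac1{\log t}\int_1^t\mu(u,A)\,du$, the difference $a-Mf$ is bounded on $(1,\infty)$ and tends to $0$ at infinity.

${\rm(ii)}\Leftrightarrow{\rm(iv)}\Leftrightarrow{\rm(iii)}$. Statements (ii) and (iii) say that $Mf\to C$ and $Mh\to C$ respectively. By Lemma \ref{HL} they are equivalent to $L_s(f)\to C$ and $L_s(h)\to C$. By Lemma \ref{abel} each of these is equivalent to (iv).

${\rm(ii)}\Rightarrow{\rm(i)}$. Generalised limits extend the ordinary limit.

${\rm(i)}\Rightarrow{\rm(iv)}$. By \eqref{regular}, Lemma \ref{HL} and \eqref{abel f},
\begin{equation}\label{bridge}
\omega_s(a)=\omega_s(Mf)+o(1)=L_s(f)+o(1)=s\tau(A^{1+s})+o(1).
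\end{equation}
If (iv) fails, there are therefore $\varepsilon>0$ and $s_n\downarrow0$ with $|\omega_{s_n}(a)-C|\geq\varepsilon$. The state space is weak$^*$ compact, so $(\omega_{s_n})$ has a cluster point $\omega$. By Lemma \ref{cluster} it defines a Dixmier trace, and $|\tau_\omega(A)-C|\geq\varepsilon$. Hence (i) fails.
\end{proof}

\begin{rem}\label{bounded}
Infinite limits cannot occur in {\rm(ii)--(iv)}. Indeed, $a$ is bounded, so $s\tau(A^{1+s})=O(1)$ by \eqref{bridge}. Moreover, the inequality $g\leq e$ in the proof of Lemma \ref{HL} gives $(Mz)(e^{1/s})\leq eL_s(z)$, so $Mh$ is bounded by \eqref{abel h}.
\end{rem}

\section{Other kernels and the case $p>1$}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{Results}

The proof of \eqref{abel h} uses very little about the exponential function. For related formulae involving generalised limits, see \cite{SZ}.

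\begin{prop}\label{kernel}
Let $F$ be a Borel function on $[0,\infty)$ such that $0\leq F(x)\leq{\rm const}\cdot\min\{1,x^2\}$ and $c_F:=\int_0^\infty F(x)x^{-2}dx>0$. Then $A\in\mathcal M_{1,\infty}^+$ is measurable with value $C$ if and only if
$$\lim_{\nu\to\infty}M\Big(\lambda\mapsto\frac1\lambda\tau(F(\lambda A))\Big)(\nu)=c_F\,C.$$
\end{prop}
\begin{proof}
Put $h_F(\lambda)=\lambda^{-1}\tau(F(\lambda A))$, so that $h_F(\lambda)\leq{\rm const}\cdot\lambda\tau(A^2)$. Tonelli's theorem for the $\sigma$-finite measure $\tau\circ E_A$ on $(0,\infty)$ gives, as in Lemma \ref{abel},
$$L_s(h_F)=s\tau(A^{1+s})\int_0^\infty F(x)x^{-2-s}\,dx+O(s).$$
The integral tends to $c_F$ by dominated convergence. Now apply Lemma \ref{HL} and Theorem \ref{main}.
\end{proof}

The choice $F=\chi_{(1,\infty)}$ expresses measurability as the convergence of $M(\lambda\mapsto\lambda^{-1}d_A(1/\lambda))$. We also recover the heat kernel formulae of \cite[Section 4.2]{CS}, which correspond to $q=p$ and $q=2$ below.

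\begin{cor}
Let $p\geq1$ and $q>0$, and let $A\geq0$ satisfy $A^p\in\mathcal M_{1,\infty}^+$. Then $A^p$ is measurable with value $C$ if and only if
$$\lim_{\nu\to\infty}M\Big(\lambda\mapsto\frac1{\lambda^p}\tau(e^{-(\lambda A)^{-q}})\Big)(\nu)=\Gamma\Big(1+\frac pq\Big)C.$$
\end{cor}
\begin{proof}
Apply Proposition \ref{kernel} to $A^p$ and $F(x)=\exp(-x^{-q/p})$, for which $c_F=\Gamma(1+p/q)$. Then use that $M$ commutes with the substitution $\lambda\mapsto\lambda^p$.
\end{proof}

\subsection{Discussion}

The proof of (i)$\Rightarrow$(ii) in \cite{CS} uses only Connes' traces $\tau_{\gamma\circ M}$, where $\gamma$ is a generalised limit. Our argument gives this refinement too.

\begin{rem}
Suppose that $\gamma(Ma)=C$ for every generalised limit $\gamma$. Since $Ma$ is bounded and continuous, the Hahn--Banach theorem shows that $Ma\to C$. Integration by parts and dominated convergence then give
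$$\omega_s(a)=\int_0^\infty(Ma)(e^{y/s})\,y(y-1)e^{-y}\,dy\to C.$$
By \eqref{bridge}, statement {\rm(iv)} holds, and with it the other three.
\end{rem}

Finally, we check that any proof of Theorem \ref{main} also proves the Tauberian half of Lemma \ref{HL}.

\begin{rem}\label{necessary}
Let $z$ be as in Lemma \ref{HL}, with $L_s(z)\to C$. Adding $1$ to $z$ and to $C$, we may assume that $z\geq1$. Take
$$\mathcal M=L_\infty(1,\infty),\qquad\tau(x)=\int_1^\infty x(t)z(t)\,dt,\qquad A(t)=1/t.$$
Then $s\tau(A^{1+s})=L_s(z)$. With $N(\nu)=\int_1^\nu z(t)\,dt$ we have
$$\int_0^{N(\nu)}\mu(u,A)\,du=(Mz)(\nu)\log\nu,\qquad\nu-1\leq N(\nu)\leq(Mz)(\nu)\,\nu\log\nu.$$
The inequality $(Mz)(e^{1/s})\leq eL_s(z)$ of Remark \ref{bounded} shows that $Mz$ is bounded. Hence $A\in\mathcal M_{1,\infty}^+$ and $\log(1+N(\nu))\sim\log\nu$. For this operator the implication ${\rm(iv)}\Rightarrow{\rm(ii)}$ says exactly that $Mz\to C$.
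\end{rem}

\end{document}
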